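# Truthful Reporting as the Unique Strong Equilibrium in Bayesian Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Han, Schoenebeck, Tao, and Xia introduced the ex-ante Bayesian $k$-strong equilibrium and found the group size at which truthful reporting stops being one in the classical peer prediction mechanism. We show that a better mechanism has no such threshold. For $m$ signals and $n\ge 2m-1$ agents, we give a single-task mechanism in which truthful reporting is a strict equilibrium that no group can improve on, not even the group of all agents. The mechanism need not know the prior. With two more agents and a lower bound on signal probabilities, truthful reporting becomes the *only* ex-ante Bayesian $k$-strong equilibrium for every $2\le k\le n$, up to renaming the signals. The phenomenon extends beyond peer prediction. For almost every prior, transfers implement any decision rule in an ex-ante Bayesian $n$-strong equilibrium when $n\ge3$, and uniquely when $n\ge5$. We also show that our guarantees are out of reach with anonymous payments, with two agents, or when all agents share a random coin.

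## 1 Introduction

In a Bayesian game (Harsanyi 1967), agents act on private information, and a designer who wants that information must make revealing it worthwhile. When types are correlated, payments can deter any single agent from lying (Crémer and McLean 1988; Miller et al. 2005). These payments reward a report for predicting other reports, so they also invite agents to fix their reports together in advance.

**Example 1 (Collusion in image labeling).** A platform shows one image to $n$ workers and pays them according to how well their labels agree. Suppose the workers decide beforehand to submit the same label. All of them can earn more than by honest work, nobody gains by breaking the agreement, and the platform learns nothing.

Han et al. (2025a) proposed to measure robustness against such behavior by the largest $k$ for which no group of at most $k$ agents benefits from deviating. They computed this threshold for the mechanism of Miller et al. with binary signals, and suggested choosing the mechanism that maximizes it. Their work leads to the following question.

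> **Can truthful reporting be made the only outcome that survives group deviations, however large the groups are?**

There is a simple reason to doubt it. On a single task, truthful play is a mixture of constant report profiles. An agent whose payment varies across these profiles therefore prefers one of them to the truth.

Groups that leave somebody out are easy to stop. Place the agents on a cycle and score each against the next. If some but not all agents lie, some liar is scored against a truthful agent and loses. But the agreement in Example 1 can still pay everyone the maximum, so it is stable against groups of every size while the truth is not. The difficulty lies in the group of all agents, and in removing the other equilibria.

### 1.1 Our Contribution

We answer the question affirmatively, in the solution concept of Han et al.

- **The optimal threshold is $n$ (Theorem 1).** With $m$ signals and $n\ge2m-1$ agents, truthful reporting can be made a strict equilibrium that resists every group. This covers every prior studied by Han et al., and every conditionally i.i.d. prior with full support and distinct posteriors. If the prior is known, agents report only their signals. Otherwise they also report the joint distribution of two signals.
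- **The prediction is unique (Theorem 2).** With $n\ge2m+1$ agents, the ex-ante Bayesian $k$-strong equilibria are exactly the relabelings of truthful reporting, for all $2\le k\le n$ at once. The case $k=1$ cannot be included, since every finite peer prediction mechanism has an uninformative Bayesian Nash equilibrium.
- **Three restrictions are necessary (Theorem 3).** Payments cannot be anonymous, two agents do not suffice, and the group of all agents cannot be allowed a shared coin. Theorem 1 does allow a coin to every smaller group.
- **Every decision rule can be implemented (Theorem 4).** For almost every prior and arbitrary valuations, transfers give existence with three agents and uniqueness with five, whatever the number of types.

The construction has two main ingredients. The first is a payment that lets an agent lie without loss only if *two* other agents both lie. A chain of such payments forces every successful deviation to involve all agents. The second is a set of bets that caps one agent's payment at the mutual information between two signals. The data processing inequality then applies even though there is only one task.

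As in the solution concept we use, deviators make no side payments and do not exchange their signals.

### 1.2 Related Work

Han et al. (2025a) analyze one anonymous mechanism, and Han et al. (2025b) apply their solution concept to voting. Jurca and Faltings (2009) design collusion-resistant payments for binary signals, anonymous mechanisms, and pure strategies. When all agents may collude, their goal is to make truth-telling the unique or a Pareto-optimal Nash equilibrium. They also observe that nothing can be done if all agents collude and make side payments. Other single-task mechanisms pay truth-telling more than other *equilibria* (Prelec 2004; Kong et al. 2016; Kong and Schoenebeck 2018; Schoenebeck and Yu 2020). A group deviation need not be an equilibrium, so these comparisons do not give a strong equilibrium.

Comparisons with all strategy profiles are known when there are multiple tasks (Dasgupta and Ghosh 2013; Shnayder et al. 2016; Kong and Schoenebeck 2019). To our knowledge, no earlier single-task mechanism makes strict truth-telling a strong equilibrium. Waggoner and Chen (2014) discuss uninformative equilibria. Gao et al. (2016) show the harm done by a cheap shared signal, which plays the role of our coin.

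In general mechanism design, Che and Kim (2006) and Safronov (2018) obtain collusion-proof mechanisms under other models of collusion. Guo (2019) shows that budget-balanced implementation against groups that share information and money fails on a non-negligible set of priors. Full implementation in Bayesian Nash equilibrium requires a monotonicity condition (Jackson 1991), and coalitional versions have been studied by Dutta and Sen (1991) and Guo and Yannelis (2022). Theorem 4 places no condition on the decision rule.

We borrow several tools. Paying pointwise mutual information and arguing by data processing follows Prelec (2004) and Kong and Schoenebeck (2019). Our bets resemble the variational bound of Nguyen et al. (2010). Removing equilibria by letting agents object goes back to Maskin (1999) and Mookherjee and Reichelstein (1990). Theorem 4 uses maximal correlation (Rényi 1959).

## 2 Preliminaries

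Write $[n]=\{1,\dots,n\}$. Logarithms are natural. We write $H$ for entropy, $I$ for mutual information, and $\mathrm{KL}$ for relative entropy.

### 2.1 Bayesian Game Model

Agent $i\in[n]$ privately observes a type $s_i$ in a finite set $S_i$, and the type vector $s$ has a common prior $\mathbf q$. A strategy $\sigma_i$ maps each type to a distribution over actions. In a profile $\Sigma=(\sigma_i)_i$ the agents randomize independently. Agent $i$'s ex-ante expected utility is $u_i(\Sigma)$. On infinite action sets we allow all Borel distributions when payments are bounded, and finitely supported ones otherwise.

Each mechanism specifies a truthful action for each type, and $\Sigma^*$ is the truthful profile. Given $\Sigma$, let
$$\Delta_i=u_i(\Sigma)-u_i(\Sigma^*),\qquad d_i=\Pr[\text{agent } i\text{'s action is not truthful}].$$
Agent $i$ is a *liar* if $d_i>0$. Truthful reporting is *strict* if a sole liar always has $\Delta_i<0$.

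### 2.2 (Ex-ante) Bayesian $k$-Strong Equilibrium

**Definition 1 (Han et al. 2025a).** A deviation from $\Sigma$ by a group $D$ *succeeds* if it changes only the strategies in $D$, lowers $u_i$ for no $i\in D$, and raises $u_i$ for some $i\in D$. The profile $\Sigma$ is an *ex-ante Bayesian $k$-strong equilibrium* ($k$-EBSE) if no group of size at most $k$ has a successful deviation.

The *Bayesian $k$-strong equilibrium* ($k$-BSE) makes the same comparisons for every type of every member. Averaging over types shows that a $k$-EBSE is a $k$-BSE.

We sometimes give deviators more power. A group *shares a coin* if its strategies may depend on a common finite random variable that is independent of $s$.

### 2.3 Peer Prediction Mechanism

In peer prediction, all types are signals in $S=[m]$ with $m\ge2$. Utilities are payments that depend only on the actions.

We assume that every pair of distinct agents has the same joint signal distribution $Q$, a symmetric $m\times m$ matrix. Let $q$ be its marginal and $Q(\cdot\mid x)$ the posterior given signal $x$. We call $Q$ *admissible* if its entries are positive, it is positive semidefinite, and its $m$ posteriors are distinct. Conditionally i.i.d. signals always give a positive semidefinite $Q$. For $S=\{\ell,h\}$, admissibility is the assumption of Han et al.: $Q(h\mid h)>Q(h\mid\ell)>0$ and $Q(\ell\mid h)>0$.

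Define
$$\varphi_Q(x,y)=\log\frac{Q(x,y)}{q(x)q(y)},\qquad I(Q)=\mathbb E_Q[\varphi_Q].$$

The designer knows only that $Q$ lies in a family $\mathcal Q$ of admissible matrices, which may contain one matrix or all of them. Agent $i$ sends $a_i=(r_i,\hat Q_i)\in S\times\mathcal Q$, consisting of a *report* and a *claim*. We write $\hat q_i$ for the marginal of $\hat Q_i$. The truthful action is $(s_i,Q)$.

For a permutation $\pi$ of $S$, let $Q^\pi(\pi x,\pi y)=Q(x,y)$. If $Q^\pi\in\mathcal Q$, the *relabeling by $\pi$* is the profile in which every agent acts as a truthful agent would with signal $\pi(s_i)$ and matrix $Q^\pi$. A designer who does not know the prior cannot distinguish it from the truth.

**Example 2.** The running example of Han et al. has $n=100$, $q(h)=2/3$, $Q(h\mid h)=0.8$, and $Q(\ell\mid\ell)=0.6$. With the Brier rule, their mechanism makes truthful reporting a $k$-EBSE only for $k\le27$. If $\mathcal Q=\{Q\}$, the only relabeling is $\Sigma^*$ itself.

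## 3 Existence and Uniqueness of Strong Equilibria

For $Q\in\mathcal Q$, let $R(Q)=\max\varphi_Q-\min\varphi_Q>0$ and
$$\delta(Q)=\frac{1}{R(Q)}\min_{x\ne x'}\mathrm{KL}\big(Q(\cdot\mid x)\,\|\,Q(\cdot\mid x')\big)\in(0,1].$$
The *agreement score* of two actions is
$$A(a_i,a_j)=\begin{cases}\big(\varphi_{\hat Q}(r_i,r_j)-\min\varphi_{\hat Q}\big)/R(\hat Q)&\text{if }\hat Q_i=\hat Q_j=\hat Q,\\-1&\text{otherwise.}\end{cases}$$

**The mechanism $M(\mathcal Q)$.** Let $n\ge2m-1$ and $N=n-m$. The following roles are public and fixed in advance.

- Agents $1,\dots,N$ are *guards*. Guard $b$ has a first input $j=N+1+\min(b,m-1)$ and a second input $l=b+1$. It is paid
$$t_b=A(a_j,a_l)+\tfrac14\,\delta(\hat Q_j)\,A(a_b,a_j).\tag{1}$$
- Agents $N+1,\dots,n$ are *testers*. Tester $i$ has the target signal $z=i-N$. It is paid
$$t_i=\log\hat Q_i(r_1\mid r_i)-\log\hat q_1(r_1)+1-\frac{\mathbf 1[r_1=z]}{\hat q_1(z)}-\mathbf 1[\hat Q_i\ne\hat Q_1].\tag{2}$$

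**Theorem 1.** *Let $n\ge2m-1$, and let $\mathcal Q$ be any family of admissible matrices. For every prior with $Q\in\mathcal Q$, the mechanism $M(\mathcal Q)$ has the following properties.*

1. *If some but not all agents lie, then some liar has $\Delta_i<0$, even if the liars share a coin.*
2. *In every strategy profile other than a relabeling, some liar has $\Delta_i<0$. Relabelings give every agent $\Delta_i=0$.*

*In particular, truthful reporting is strict and is an $n$-EBSE and an $n$-BSE.*

A guard is paid mainly for agreement between its two inputs. If only one input lies, this term falls by more than the guard can recover. A tester is paid for predicting agent 1, and also holds a bet that loses when agent 1 reports the target too often. Every constant profile is still preferred to the truth by some agents or by none, but it always hurts a tester.

**Example 3.** In Example 2, each tester earns $I(Q)\approx0.079$ under truthful reporting. If everyone reports $h$, the tester with target $h$ earns $\log1.2+1-1.5\approx-0.318$. If everyone reports $\ell$, the tester with target $\ell$ earns $\log1.8+1-3\approx-1.412$. If agent 1 reports at random with the correct frequencies, the bets are fair, but both testers earn at most $0$. By Theorem 1, the threshold rises from $27$ to $100$.

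We next remove the other equilibria. Suppose all entries of all matrices in $\mathcal Q$ are at least $\gamma>0$. Such a $\gamma$ always exists when the prior is known.

**The mechanism $M^+(\mathcal Q)$.** Run $M(\mathcal Q)$ on the first $n-2$ agents, so that $N=n-2-m$, with three changes.

1. Each of the testers $j_1=N+1$ and $j_2=N+2$ also sends a *forecast* $p_i$, a distribution on $S$ with all entries at least $\gamma$. The truthful forecast is $Q(\cdot\mid s_i)$. The first term of (2) is replaced by its average with $\log p_i(r_1)$. Let $Z$ indicate that their claims differ or that one of their forecasts differs from $\hat Q_i(\cdot\mid r_i)$. Define $B_\varnothing=0$ and
$$B_{(x,y)}=\mathbf 1[(r_{j_1},r_{j_2})=(x,y)]-\hat Q_{j_1}(x,y)+Z.$$
2. Agents $n-1$ and $n$ are *auditors*. Each sends $a_i$ and a *challenge* in $\{\varnothing\}\cup S^2$, the truthful challenge being $\varnothing$. Auditor $i$ is paid $A(a_i,a_1)+U$. Here $U=B_c$ if both send the same challenge $c$, and $U=-(3/\gamma+2)$ otherwise.
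3. If both auditors send the same $c\ne\varnothing$, then $j_1$ and $j_2$ are each paid $-2/\gamma-B_c$ instead of their usual payments.

**Theorem 2.** *Let $n\ge2m+1$. For every prior with $Q\in\mathcal Q$ and every $2\le k\le n$, the $k$-EBSEs of $M^+(\mathcal Q)$ are exactly the relabelings of truthful reporting.*

In Example 2, truthful reporting is therefore the only $k$-EBSE for each $k$ from $2$ to $100$. Payments in $M^+(\mathcal Q)$ are bounded, so adding a constant makes them nonnegative.

The next theorem explains the form of these results. It applies to all peer prediction mechanisms, even those that know the prior. A mechanism is *anonymous* if all agents have the same action set and truthful strategy, and permuting the actions permutes the payments.

**Theorem 3.**

1. *Let signals be i.i.d. given one of finitely many states, with every signal possible in every state. No anonymous mechanism makes truthful reporting both strict and an $n$-EBSE.*
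2. *Let $\mathbf q$ have full support and $n\ge2$. If a mechanism has property 1 of Theorem 1, then the group of all agents has a successful deviation when it shares a coin.*
3. *For $n=m=2$, there is a nonempty open set of priors, including admissible ones, for which no mechanism makes truthful reporting both strict and a $2$-EBSE.*

Part 1 shows that the failure found by Han et al. cannot be repaired within anonymous mechanisms. Part 3 shows that $n\ge3$ in Theorem 1 is optimal for binary signals. The proof is in Appendix D.

### 3.1 Proof Sketch of Theorem 1

Suppose no liar loses. The full proof is in Appendix B.

**Step 1: one liar forces everyone to lie.** A tester can lie only if agent 1 lies. A guard can lie only if both its inputs lie. Following the inputs from any liar leads to agent 1, and from there to every agent.

**Step 2: one tester blocks the group of all agents.** Take the tester whose bet does worst. Its loss on the bet cancels any gain from distorting the frequencies or the claim of agent 1, so it earns at most $I(r_1;s_i)\le I(Q)$. Equality forces agent 1 to use a relabeling. After renaming the signals, agent 1 is truthful, and Step 1 applies again.

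### 3.2 Proof Sketch of Theorem 2

Challenges can only hurt the first $n-2$ agents, so existence follows from Theorem 1.

For uniqueness, the fine for disagreement stops the auditors from using their signals. In a $2$-EBSE they send one fixed challenge, the most profitable one. A nonempty challenge can be dodged, so it must be $\varnothing$. Then no challenge is profitable, and the reports of $j_1$ and $j_2$ have exactly the claimed distribution. Their forecasts show that they are discarding no information. Individual best responses then make everyone else use the same relabeling. The full proof is in Appendix C.

## 4 Other Applications and Future Directions

### 4.1 Implementing Arbitrary Decision Rules

In auctions and public decisions, agents also care about the outcome. Let $S_1,\dots,S_n$ be any finite sets with at least two elements each. A decision rule $f$ maps reports $r\in\prod_iS_i$ to outcomes. Agent $i$'s utility is $v_i(f(r),s)$ plus a transfer. The prior is known and need not be symmetric.

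Write $q_i$ and $q_{ij}$ for its marginals. We call the prior *regular* if the following hold.

- **(R1)** For all $i\ne j$, $q_{ij}$ is positive and the posteriors of $s_j$ given the different values of $s_i$ are distinct.
- **(R2)** Each $q_i$ gives different probabilities to different types.
- **(R3)** The maximum $\rho$ of $\mathbb E[\alpha(s_1)\beta(s_2)]$ over functions of mean $0$ and variance $1$ is attained by a unique pair $(\alpha,\beta)$, up to a common sign. Both functions are injective, and $\max\alpha+\min\alpha\ne0$.

**Theorem 4.** *Lebesgue-almost every prior is regular. Fix a regular prior, any decision rule $f$, and any valuations.*

1. *If $n\ge3$, there are transfers for the direct mechanism under which truthful reporting is strict and is an $n$-EBSE.*
2. *If $n\ge5$, there is a finite mechanism with outcome $f(r)$ in which truthful reporting is the unique $k$-EBSE for every $2\le k\le n$.*

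*The transfers depend on $f$ and the valuations only through a bound on $|v_i|$.*

Two new steps are needed. First, a score built from $(\alpha,\beta)$ reduces the $m$ bets to two opposite bets on one statistic. Second, we show that some liar's loss is at least proportional to $\max_i d_i$. Scaling the transfers then outweighs any benefit from changing the outcome. The proof is in Appendix E.

### 4.2 Future Directions

When the prior is unknown, our agents report a matrix. We do not know whether a signal and a single prediction would suffice. Our uniqueness results concern the ex-ante concept, and uniqueness among $k$-BSEs remains open. Finally, the transfers in Theorem 4 may be large, and we do not claim budget balance or interim individual rationality. It would be useful to know what these constraints cost.

## References

- Y.-K. Che and J. Kim. 2006. Robustly collusion-proof implementation. *Econometrica* 74.
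- R. Cottle, J.-S. Pang, and R. Stone. 1992. *The Linear Complementarity Problem*. Academic Press.
- J. Crémer and R. McLean. 1988. Full extraction of the surplus in Bayesian and dominant strategy auctions. *Econometrica* 56.
- A. Dasgupta and A. Ghosh. 2013. Crowdsourced judgement elicitation with endogenous proficiency. *WWW*.
- B. Dutta and A. Sen. 1991. Implementation under strong equilibrium: A complete characterization. *J. Math. Econ.* 20.
- A. Gao, J. Wright, and K. Leyton-Brown. 2016. Incentivizing evaluation via limited access to ground truth: Peer-prediction makes things worse. arXiv:1606.07042.
- H. Guo. 2019. Coalition-proof mechanisms under correlated information. Working paper.
- H. Guo and N. Yannelis. 2022. Robust coalitional implementation. *Games Econ. Behav.* 132.
- Q. Han, G. Schoenebeck, B. Tao, and L. Xia. 2025a. Strong equilibria in Bayesian games with bounded group size. *WWW*. arXiv:2502.00260.
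- Q. Han, G. Schoenebeck, B. Tao, and L. Xia. 2025b. Aggregating information and preferences with bounded-size deviations. arXiv:2505.10388.
- J. Harsanyi. 1967. Games with incomplete information played by "Bayesian" players, I. *Management Science* 14.
- M. Jackson. 1991. Bayesian implementation. *Econometrica* 59.
- R. Jurca and B. Faltings. 2009. Mechanisms for making crowds truthful. *JAIR* 34.
- Y. Kong, K. Ligett, and G. Schoenebeck. 2016. Putting peer prediction under the micro(economic)scope and making truth-telling focal. *WINE*.
- Y. Kong and G. Schoenebeck. 2018. Equilibrium selection in information elicitation without verification via information monotonicity. *ITCS*.
- Y. Kong and G. Schoenebeck. 2019. An information theoretic framework for designing information elicitation mechanisms that reward truth-telling. *ACM TEAC* 7.
- E. Maskin. 1999. Nash equilibrium and welfare optimality. *Rev. Econ. Stud.* 66.
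- N. Miller, P. Resnick, and R. Zeckhauser. 2005. Eliciting informative feedback: The peer-prediction method. *Management Science* 51.
- D. Mookherjee and S. Reichelstein. 1990. Implementation via augmented revelation mechanisms. *Rev. Econ. Stud.* 57.
- X. Nguyen, M. Wainwright, and M. Jordan. 2010. Estimating divergence functionals and the likelihood ratio by convex risk minimization. *IEEE Trans. Inf. Theory* 56.
- D. Prelec. 2004. A Bayesian truth serum for subjective data. *Science* 306.
- A. Rényi. 1959. On measures of dependence. *Acta Math. Acad. Sci. Hungar.* 10.
- M. Safronov. 2018. Coalition-proof full efficient implementation. *J. Econ. Theory* 177.
- G. Schoenebeck and F.-Y. Yu. 2020. Two strongly truthful mechanisms for three heterogeneous agents answering one question. *WINE*.
- V. Shnayder, A. Agarwal, R. Frongillo, and D. Parkes. 2016. Informed truthfulness in multi-task peer prediction. *EC*.
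- B. Waggoner and Y. Chen. 2014. Output agreement mechanisms and common knowledge. *HCOMP*.

## A Basic Lemmas

**Lemma 1.** *Let $(s_i,s_j)$ have a positive joint distribution, and let agents $i$ and $j$ randomize independently.*

1. *Suppose the posteriors of $s_j$ given $s_i$ are distinct, and $r_i\in S_i$. Then $I(r_i;s_j)\le I(s_i;s_j)$. Equality holds only if $r_i=\pi(s_i)$ for a permutation $\pi$.*
2. *If a message of $i$ equals a message of $j$ almost surely, then both are almost surely constant.*

*Proof.* (1) The difference is $I(s_i;s_j\mid r_i)\ge0$. It vanishes only if all types that can produce a given report have the same posterior. Each report then comes from at most one type. There are as many reports as types, so the strategy is a permutation.

(2) Given any pair of types, the two messages are independent and almost surely equal, so they have the same point-mass distribution. Every pair of types occurs, so the point does not depend on the types. ∎

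**Lemma 2.** *Let agent $j$ be truthful and fix $s_i=x$. Compared with $(x,Q)$, an action with a false claim lowers the conditional expectation of $A(a_i,a_j)$ by at least $1$. An action $(x',Q)$ with $x'\ne x$ lowers it by at least $\delta(Q)$.*

*Proof.* The score lies in $[0,1]$ for a true claim and equals $-1$ for a false one. For a true claim, use
$$\sum_yQ(y\mid x)\big(\varphi_Q(x,y)-\varphi_Q(x',y)\big)=\mathrm{KL}\big(Q(\cdot\mid x)\,\|\,Q(\cdot\mid x')\big).$$
This identity also shows that $\delta(Q)\le1$. ∎

**Lemma 3.** *Two agents, whose joint type distribution has all entries at least $\gamma$, send challenges $c,c'$ from a finite set. For each challenge $e$, let $B_e\in[-1,2]$ be a random variable unaffected by their strategies. Let $U=B_c$ if $c=c'$, and $U=-(3/\gamma+2)$ otherwise. Then $\mathbb EU\le\max_e\mathbb EB_e$. Equality holds only if both agents almost surely send one fixed maximizer.*

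*Proof.* Let $\nu,\nu'$ be the distributions of $c,c'$. Let $e^*$ maximize $\nu$, and let $\theta=\Pr[c\ne c']$. The bound on the type distribution gives $\Pr[c=e,c'=e']\ge\gamma\nu(e)\nu'(e')$. Hence
$$\theta\ge\gamma\Big(1-\sum_e\nu(e)\nu'(e)\Big)\ge\gamma\Pr[c\ne e^*].$$
Pointwise,
$$U\le B_{e^*}+3\cdot\mathbf 1[c\ne e^*]-(3/\gamma+1)\,\mathbf 1[c\ne c'].$$
Thus $\mathbb EU\le\mathbb EB_{e^*}-\theta$. Equality in the lemma forces $e^*$ to be a maximizer and $\theta=0$, so $c=c'=e^*$ almost surely. ∎

## B Proof of Theorem 1

For use in Appendix C, we also allow some testers to send forecasts as in $M^+(\mathcal Q)$. Let $\Phi_i$ be the first term of (2), or its average with $\log p_i(r_1)$. Given $s_i$, tester $i$'s action is independent of $r_1$. Gibbs' inequality therefore gives
$$\mathbb E\Phi_i\le-H(r_1\mid s_i).\tag{3}$$
Equality holds exactly when $\hat Q_i(\cdot\mid r_i)$, and $p_i$ if present, almost surely equal $\Pr[r_1=\cdot\mid s_i]$.

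Under truthful reporting each tester earns $I(Q)$. This value, $\delta(Q)$, and the truthful expectation of $A$ are unchanged when $Q$ is replaced by $Q^\pi$. So relabelings give every agent $\Delta_i=0$.

**Step 1: proof of part 1.**

**Lemma 4.** *Even if the liars share a coin, a lying tester loses when agent 1 is truthful, and a lying guard loses when one of its inputs is truthful.*

*Proof.* Let agent 1 be truthful. Tester $i$ earns $\mathbb E\Phi_i+H(s_1)-\Pr[\hat Q_i\ne Q]$. Inequality (3) remains valid with a coin, so this is at most $I(Q)$. Equality requires a true claim and correct posteriors. The posteriors of $Q$ are distinct, so it also requires $r_i=s_i$.

Now take guard $b$ with inputs $j,l$, and write $\delta=\delta(Q)$. The bounds below are linear in the lying probabilities, so we may condition on the coin. If $j$ is truthful, Lemma 2 gives
$$\Delta_b\le-\delta d_l-\tfrac14\delta^2d_b.\tag{4}$$

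If $l$ is truthful, replace $j$'s action by the truthful one. Condition on $s_j$ and on a false action of $j$.

- If the claim was true, the first term of (1) rises by at least $\delta$ in expectation. The second changes by at most $\delta/2$.
- If the claim was false, the first term rises by at least $1$. The second changes by at most $1/2$.

The replacement thus raises $u_b$ by at least $\delta d_j/2$. Applying (4) afterwards gives $\Delta_b\le-\frac12\delta d_j-\frac14\delta^2d_b$. In both cases $d_b>0$ implies $\Delta_b<0$. ∎

Suppose there is a liar and no liar loses. The first input of every guard is a tester, so Lemma 4 shows that some tester lies. Hence agent 1 lies. Following second inputs, agents $2,\dots,N+1$ lie. Since $N\ge m-1$, the first inputs of the guards cover $N+2,\dots,n$, so these agents lie too. This proves part 1.

**Step 2: proof of part 2.**

**Lemma 5.** *In any strategy profile in which every tester earns at least $I(Q)$, agent 1 sends $(\pi(s_1),Q^\pi)$ for a fixed permutation $\pi$.*

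*Proof.* Let $P$ be the distribution of $r_1$, and put
$$W=1/\hat q_1(r_1),\qquad y_x=\mathbb E\big[W\,\mathbf 1[r_1=x]\big],\qquad y=\max_xy_x>0.$$
Jensen's inequality, conditional on $r_1$, gives
$$\mathbb E\log W\le\sum_{x:P(x)>0}P(x)\log\frac{y_x}{P(x)}\le H(r_1)+\log y.\tag{5}$$
Let $i$ be a tester whose target attains $y$. By (2), (3), (5), and Lemma 1,
$$\begin{aligned}u_i&=\mathbb E\Phi_i+\mathbb E\log W+1-y-\Pr[\hat Q_i\ne\hat Q_1]\\&\le I(r_1;s_i)+(\log y+1-y)-\Pr[\hat Q_i\ne\hat Q_1]\;\le\;I(Q).\end{aligned}$$

By hypothesis, every inequality here is tight. This has four consequences.

- By Lemma 1(1), $r_1=\pi(s_1)$ for a permutation $\pi$. So $P(\pi x)=q(x)>0$.
- By Lemma 1(2), $\hat Q_i$ and $\hat Q_1$ equal one constant matrix $\hat Q\in\mathcal Q$.
- We have $y_x=y=1$ for all $x$. Since $y_x=P(x)/\hat q(x)$, the marginal of $\hat Q$ is $\hat q=P$.
- By (3), $\hat Q(\cdot\mid r_i)=\Pr[r_1=\cdot\mid s_i]$. Both $\hat Q$ and $Q$ have distinct posteriors, so $r_i=\tau(s_i)$ for a permutation $\tau$. Moreover, $\hat Q(\pi x\mid\tau x')=Q(x\mid x')$ for all $x,x'$.

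Define the positive semidefinite matrices
$$L(x,x')=\frac{Q(x,x')}{q(x)q(x')},\qquad L'(x,x')=\frac{\hat Q(\pi x,\pi x')}{\hat q(\pi x)\,\hat q(\pi x')}.$$
The identities above give $L(x,x')=L'(x,\pi^{-1}\tau x')$. So $L=L'T$ for a permutation matrix $T$, and $L^2=LL^\top=L'^2$. Positive semidefinite square roots are unique, so $L=L'$. Since $\hat q(\pi x)=q(x)$, we conclude that $\hat Q=Q^\pi$. ∎

Suppose no liar loses in $\Sigma$. If nobody lies, then $\Sigma=\Sigma^*$. Otherwise everyone lies by part 1, so nobody loses and Lemma 5 applies.

Now regard $\pi(s_i)$ as agent $i$'s signal. The new prior has matrix $Q^\pi\in\mathcal Q$ and the same truthful utilities. Under this prior agent 1 is truthful and nobody loses. By part 1, everyone is truthful under it. So $\Sigma$ is the relabeling by $\pi$.

All liars belong to the deviating group. Part 2 therefore shows that no deviation from $\Sigma^*$ succeeds, and part 1 gives strictness. ∎

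## C Proof of Theorem 2

Call the first $n-2$ agents the *core*.

**Step 1: every relabeling is an $n$-EBSE.** After renaming signals, it suffices to consider $\Sigma^*$. A tester's usual payment is at least $\log\gamma-1/\gamma\ge1-2/\gamma$. Its payment under a challenge is at most $1-2/\gamma$. So a challenge never raises a core agent's payment.

Consider a deviation in which no deviator loses. Then no liar in the core would lose with the challenges removed. By Appendix B, the core plays a relabeling, and no core agent gains. Under a relabeling, $\mathbb EB_c=0$ for every $c$. Lemmas 2 and 3 then show that neither auditor gains. So the deviation fails.

**Step 2: a $2$-EBSE has no challenge.** Let $\Sigma$ be a $2$-EBSE. The auditors can change their challenges while keeping the rest of their actions, and this changes their utilities equally. By Lemma 3, they both send a fixed $c$ that maximizes $\mathbb EB_c$. In particular, $\mathbb EB_c\ge\mathbb EB_\varnothing=0$.

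Suppose $c=(x,y)$. Let $j_1$ and $j_2$ both switch to the constant action $(x',Q,Q(\cdot\mid x'))$ for some $x'\ne x$. Then $B_c=-Q(x,y)<0$, and both gain. Hence $c=\varnothing$, and $\mathbb EB_{(x,y)}\le0$ for all $x,y$.

**Step 3: $j_1$ and $j_2$ play a relabeling.** We have $\sum_{x,y}B_{(x,y)}=m^2Z$. So $Z=0$ almost surely, and every $\mathbb EB_{(x,y)}$ is $0$. By Lemma 1(2), both testers claim one constant matrix $\hat Q$. Consequently $(r_{j_1},r_{j_2})$ has distribution $\hat Q$.

With no challenge, the forecast of $i\in\{j_1,j_2\}$ affects $i$'s utility only through $\frac12\log p_i(r_1)$. It must therefore maximize
$$\sum_x\Pr[r_1=x\mid s_i]\log p(x)$$
over distributions with $p\ge\gamma$. The maximizer is unique: coordinates of zero weight must equal $\gamma$, and the objective is strictly concave in the others. So $p_i=p^*(s_i)$ for a function $p^*$. The function is the same for both testers, because both have joint distribution $Q$ with agent 1.

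Since $Z=0$, we have $\hat Q(\cdot\mid r_i)=p^*(s_i)$. The posteriors of $\hat Q$ are distinct, so $r_i=\pi(s_i)$ for one function $\pi$. The entries of $\hat Q$ are positive, so $\pi$ is onto and hence a permutation. Therefore $\hat Q=Q^\pi$, and both testers play the relabeling by $\pi$.

**Step 4: everyone else follows.** Rename the signals so that $j_1$ and $j_2$ are truthful. A guard's own action enters only the second term of (1). By Lemma 2, a guard whose first input is truthful has truthful reporting as its unique best response.

The first input of agent 1 is $j_2$, so agent 1 is truthful. By the first paragraph of the proof of Lemma 4, every tester is truthful. Hence every guard is truthful. Lemma 2 gives the same for the auditors.

Every $n$-EBSE is a $k$-EBSE, and every $k$-EBSE with $k\ge2$ is a $2$-EBSE. This completes the proof. ∎

## D Proof of Theorem 3

All deviations below use only truthful actions of possibly false signals. We identify these actions with the signals.

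**Part 1.** Suppose truthful reporting is strict and an $n$-EBSE. Let $V(p_1,\dots,p_n)$ be agent 1's expected payment when each agent $j$ reports an independent draw from $p_j$. This function is multilinear. Let $p_\omega$ be the signal distribution in state $\omega$. The common truthful utility is $u^*=\mathbb E_\omega V(p_\omega,\dots,p_\omega)$.

If everyone uses $p$, everyone earns $V(p,\dots,p)$, so this value is at most $u^*$. Each $p_\omega$ of a state with positive probability is therefore an interior maximizer of $p\mapsto V(p,\dots,p)$, with value $u^*$. Differentiating in the direction $q-p_\omega$ and using anonymity gives
$$\big[V(q,p_\omega,\dots,p_\omega)-u^*\big]+(n-1)\big[V(p_\omega,q,p_\omega,\dots,p_\omega)-u^*\big]=0.$$

The average of the first bracket over $\omega$ is agent 1's gain from reporting a fresh draw from $q$. By strictness it is negative. So the second bracket is positive for some $\omega$. Then the agents other than agent 2 all gain by reporting independent draws from $p_\omega$, a contradiction.

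**Part 2.** Suppose the group of all agents has no successful deviation with a coin. It can produce any report distribution $P$ on $S^n$. Let $\Delta(P)\in\mathbb R^n$ be the resulting vector of gains. Since $\mathbf q$ has full support, these vectors contain a neighborhood of $0$ in their linear span. The span therefore contains no nonzero nonnegative vector. By Stiemke's theorem of the alternative, it is orthogonal to a vector $w$ with all entries positive.

Let $\Gamma$ be the matrix whose $i$th column is $\Delta(q_i\otimes\mathbf q_{-i})$. Then $w^\top\Gamma=0$. We claim that for every nonempty $D\subseteq[n]$ and every distribution $\lambda$ on $D$, some $j\in D$ has $(\Gamma\lambda)_j<0$.

- If $D\ne[n]$, the group uses its coin to choose $i\sim\lambda$, and $i$ reports a fresh draw from $q_i$. The gains are $\Gamma\lambda$, and property 1 applies.
- If $D=[n]$, the group $[n]\setminus\{1\}$ can produce the same gains. When $i=1$ is chosen, it uses the coin to draw its own reports from $\mathbf q_{-1}$. Property 1 applies again.

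By the minimax theorem, each $D$ then has a distribution $y^D$ on $D$ such that $((y^D)^\top\Gamma)_i<0$ for all $i\in D$.

We finish with a standard argument for semimonotone matrices (see Cottle et al. 1992). Consider nonzero vectors $x\ge0$ with $(x^\top\Gamma)_i\ge0$ on the support of $x$. The vector $w$ is one. Choose one with minimal support $D$, and let $x'=x-\eta y^D$ with $\eta>0$ as large as possible subject to $x'\ge0$. Then $(x'^\top\Gamma)_i>0$ for all $i\in D$, so $x'\ne0$. But $x'$ has smaller support than $x$, a contradiction.

**Part 3.** Let the signals be $\pm1$ and positively correlated. Assume that each agent's conditional mean of the other's signal always has absolute value below $\epsilon=1/100$. These priors form a nonempty open set that includes admissible ones.

Up to an additive constant, agent $i$'s payment has the form $\kappa_ir_1r_2+e_ir_i+b_ir_{3-i}$. Strictness forces $\kappa_i>0$ and $|e_i|\le\epsilon\kappa_i$. Rescale so that $\kappa_i=1$. The truthful utility is then at most $2\epsilon+\epsilon|b_i|$.

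If the agents ignore their signals and report with means $x_1,x_2$, agent $i$ earns at least $x_{3-i}(x_i+b_i)-\epsilon$. Choose the means as follows.

- If $b_1,b_2\ge-1/2$, take $x_1=x_2=1$.
- If $b_1,b_2\le1/2$, take $x_1=x_2=-1$.
- Otherwise, by symmetry, $b_1>1/2$ and $b_2<-1/2$. Take $x_1=-1/4$ and $x_2=1/4$.

In each case, $x_{3-i}(x_i+b_i)\ge(1+|b_i|)/24>3\epsilon(1+|b_i|)$ for both agents. So both gain. ∎

## E Proof of Theorem 4

**Step 1: almost every prior is regular.** Conditions (R1) and (R2) fail only on proper algebraic subsets of the simplex. Condition (R3) is a semialgebraic condition on $q_{12}$, and $\mathbf q\mapsto q_{12}$ is a linear surjection. A semialgebraic set with empty interior is null. It therefore suffices to show that (R3) holds on a dense set of matrices $q_{12}$.

Take a positive $q_{12}$ with $q_1$ not uniform. Its singular value decomposition is
$$q_{12}(x,y)=q_1(x)q_2(y)\Big(1+\sum_t\rho_t\alpha_t(x)\beta_t(y)\Big),\qquad\rho_1\ge\rho_2\ge\dots\ge0,$$
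where the $\alpha_t$ and the $\beta_t$ are orthonormal families of mean-zero functions. Increase $\rho_1$ slightly, so that the maximizing pair is $\pm(\alpha_1,\beta_1)$.

For $x\ne x'$ and $y\ne y'$, the functionals $\alpha(x)\pm\alpha(x')$ and $\beta(y)-\beta(y')$ are nonzero on the spaces of mean-zero functions. Arbitrarily small rotations of these spaces move $\alpha_1$ and $\beta_1$ off their kernels. In a one-dimensional space no rotation is needed. These changes preserve the marginals and positivity, and they give (R3).

**Step 2: a score that needs only one bet.** Fix a regular prior, and choose the sign in (R3) so that $\max\alpha+\min\alpha<0$. From now on, let $d_i=\Pr[r_i\ne s_i]$ and $\mu=\mathbb E\,\alpha(r_1)$.

**Lemma 6.** *There are a function $F:S_1\times S_2\to\mathbb R$ and constants $K,c>0$ such that every strategy profile satisfies*
$$\mathbb EF(r_1,r_2)-\mathbb EF(s_1,s_2)\le K|\mu|-c\max(d_1,d_2).$$

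*Proof.* Put $X=\alpha(r_1)$ and $Y=\beta(r_2)$. For $0<\epsilon<\rho/2$, define
$$G=\operatorname{Cov}(X,Y)-\tfrac\rho2(\operatorname{Var}X+\operatorname{Var}Y),\qquad J=G+\epsilon(\operatorname{Var}X+\operatorname{Var}Y)+\epsilon^2\mu.$$

First consider pure strategies. The definition of $\rho$ gives $G\le0$. Equality requires that $X$ and $Y$ have the same standard deviation $\kappa$. If $\kappa>0$, it also requires
$$(X-\mathbb EX,\;Y-\mathbb EY)=\pm\kappa\,(\alpha(s_1),\beta(s_2)).$$
In that case, injectivity of $\alpha$ and $\beta$ makes both strategies permutations. Comparing the ranges of $X$ and $\alpha$ gives $\kappa=1$. With the plus sign, comparing maxima shows that both strategies are truthful. With the minus sign, it gives $\mu=\max\alpha+\min\alpha<0$.

The pure pairs thus fall into four classes.

- The truthful pair has $J=2\epsilon$.
- Pairs with $G=0$ and $\kappa=0$ have $J=\epsilon^2\mu$.
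- Pairs with $G=0$ and the minus sign have $J=2\epsilon+\epsilon^2\mu<2\epsilon$.
- All other pairs have $G<0$.

There are finitely many pure pairs. So for small $\epsilon$, there is $c>0$ such that $J\le2\epsilon-c$ on every untruthful pure pair.

The covariance is bilinear in the two strategies, $\mu$ is linear, and variance is concave. Hence $J$ is convex in each strategy separately. Write each mixed strategy as a distribution over maps $S_i\to S_i$. It chooses a map other than the identity with probability at least $d_i$. Applying Jensen's inequality twice gives $J\le2\epsilon-c\max(d_1,d_2)$.

Finally, let
$$F(x,y)=\alpha(x)\beta(y)-(\rho/2-\epsilon)\big(\alpha(x)^2+\beta(y)^2\big).$$
Its truthful expectation is $2\epsilon$. In general,
$$\mathbb EF(r_1,r_2)=J-\epsilon^2\mu+\mu\,\mathbb EY-(\rho/2-\epsilon)\big(\mu^2+(\mathbb EY)^2\big)\le J+(\epsilon^2+\max|\beta|)\,|\mu|.$$
Take $K=\epsilon^2+\max|\beta|$. ∎

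**Step 3: the transfers.** Let $\varphi_{ij}(x,y)=\log\frac{q_{ij}(x,y)}{q_i(x)q_j(y)}$. Decreasing $c$ if necessary, choose $C\ge1\ge c$ such that $2K|\mu|\le Cd_1$ and, for all $i\ne j$,
$$\mathbb E\varphi_{ij}(r_i,r_j)-\mathbb E\varphi_{ij}(s_i,s_j)\le Cd_j-cd_i.\tag{6}$$
To obtain (6), first make $j$ truthful, which changes the expectation by $O(d_j)$. Each false report of $i$ then costs a relative entropy, which is positive by (R1). The same bound holds with $i$ and $j$ exchanged on the right.

Put $\eta=c/(2C)$ and $c_1=\eta c$, and define
$$\begin{aligned}t_1&=\varphi_{23}(r_2,r_3)+\eta\,\varphi_{12}(r_1,r_2),\\t_2&=F(r_1,r_2)+K\alpha(r_1),\\t_3&=F(r_1,r_2)-K\alpha(r_1)+\eta\,\varphi_{13}(r_1,r_3),\\t_i&=\varphi_{1i}(r_1,r_i)\qquad(i\ge4).\end{aligned}$$

For part 2, agents 4 and 5 also send challenges in $\{\varnothing\}\cup(S_2\times S_3)$. Each receives the additional term $U$ of Lemma 3, with $\gamma=\min q_{45}$, $B_\varnothing=0$, and
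$$B_{(x,y)}=\mathbf 1[(r_2,r_3)=(x,y)]-q_{23}(x,y).$$
If both send $e\ne\varnothing$, then $t_2$ and $t_3$ are replaced by $-\Lambda-B_e$. The constant $\Lambda$ is large enough that this never raises either transfer.

**Step 4: some liar loses at a linear rate.** In this step, $\Delta_i$ denotes the change in the expectation of $t_i$ alone. Lemma 6 and (6) give
$$\begin{aligned}\Delta_1&\le2C\min(d_2,d_3)-c_1d_1,\\\Delta_2&\le K(|\mu|+\mu)-c_1\max(d_1,d_2),\\\Delta_3&\le K(|\mu|-\mu)-c_1\max(d_1,d_3),\\\Delta_i&\le C(d_1+d_2+d_3)-c_1d_i\qquad(i\ge4).\end{aligned}$$
For the first line, apply (6) to $\varphi_{23}$ with the smaller of $d_2,d_3$ in the positive term, and use $\eta C\le c/2$. For the last line, Lemma 3 gives $\mathbb EU\le d_2+d_3$. The two middle lines imply
$$\min(\Delta_2,\Delta_3)\le-c_1d_1,\qquad\Delta_i\le Cd_1-c_1d_i\quad(i=2,3).$$

Let $d=\max_id_i$. We claim that there is a constant $\xi>0$ such that, whenever $d>0$, some agent with $d_i>0$ has $\Delta_i\le-\xi d$.

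Suppose instead that every such agent has $\Delta_i>-\xi d$. Then
$$c_1d_i\le Cd_1+\xi d\quad(i=2,3),\qquad c_1d_i\le C(d_1+d_2+d_3)+\xi d\quad(i\ge4).$$
Hence $d\le C'(d_1+\xi d)$ for a constant $C'$ that does not depend on $\xi$. Take $\xi=c_1/(2C')$. Then $d_1\ge d/(2C')>0$, so $c_1d_1\ge\xi d$.

The bound on $\Delta_1$ now forces $d_2,d_3>0$. But $\min(\Delta_2,\Delta_3)\le-c_1d_1\le-\xi d$, a contradiction. This proves the claim.

**Step 5: existence.** Let $|v_i|\le\bar v$ for all $i$, and pay $\lambda t_i$ with
$$\lambda>2\bar v\max\big(n/\xi,\;1/c_1,\;1/\min q_{23}\big).$$
False reports change any agent's expected valuation by at most $2\bar vnd$. If $d>0$, Step 4 therefore gives a deviator who loses. If $d=0$, only the challenges can have changed. They help no other agent, and they do not help agents 4 and 5 because $\mathbb EB_e=0$ for every $e$. This proves part 1 and the existence in part 2.

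**Step 6: uniqueness.** Consider a $2$-EBSE. Challenges do not affect the outcome. So, as in Appendix C, agents 4 and 5 send a fixed $e$ that maximizes $\mathbb EB_e$, and $\mathbb EB_e\ge0$.

If $e=(x,y)$, agent 2 gains at least $\lambda q_{23}(x,y)-2\bar v>0$ by always reporting some $x'\ne x$. So $e=\varnothing$. The numbers $\mathbb EB_{(x,y)}$ are then nonpositive and sum to zero. Hence $(r_2,r_3)$ has distribution $q_{23}$.

It follows that
$$I(s_2;s_3)=I(r_2;r_3)\le I(r_2;s_3)\le I(s_2;s_3).$$
By Lemma 1, agent 2 uses a permutation. This permutation preserves $q_2$, so it is the identity by (R2). Likewise, agent 3 is truthful.

By (6), agent 1 would gain at least $(\lambda c_1-2\bar v)d_1$ by switching to the truth, so $d_1=0$. The same argument then gives $d_i=0$ for every $i\ge4$. Truthful reporting is thus the only $2$-EBSE, and hence the only $k$-EBSE for every $2\le k\le n$. ∎
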